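\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Bits}{\mathbb B}

\title{\bf A Case for Private Talk in Multi-Sender Signaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether cheap talk guarantees that an equilibrium exists in signaling games with compact state and action spaces, continuous payoffs, and senders who observe the same state. Manelli (1996) proved that it does with one sender. We show that public talk guarantees existence with $n$ senders if and only if $n\neq2$. There is a two-sender game, with a uniform one-dimensional state and a binary decision, that has no Bayes--Nash equilibrium under any public conversation, finite or infinite, with or without public randomization. Private talk removes the obstruction. A fixed finite protocol with private messages gives every two-sender game a Bayes--Nash equilibrium.
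\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

Signaling models usually let informed parties choose from a continuum of prices, investments, or claims. This convenience has a cost. A signaling game with compact action sets and continuous payoffs can fail to have a sequential equilibrium. The accepted remedy is cheap talk. \citet{Manelli1996} showed that existence is restored once the sender can attach a costless message to his signal, and \citet{IorioManelli1990} raised the prospect that the same device would deliver existence in more general extensive-form games. We ask whether it does so when there is more than one sender.

A second sender changes the problem. A lone sender can always imitate a nearby type, so his equilibrium payoff is continuous in the state. With two senders, each faces an opponent whose behavior may vary arbitrarily with the state. Moreover, a receiver who hears two conflicting accounts cannot tell which is false. To our knowledge, it has remained open whether any form of cheap talk guarantees existence in this case.

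We consider $n$ senders who observe a common state and simultaneously choose payoff-relevant signals. A receiver sees the signals and acts. The players may talk before, during, and after signaling. The main difficulty in proving nonexistence is that talk creates many candidate equilibria. The senders can reveal part of the state in advance, and a lie can be deterred by threats that are never carried out. A counterexample must exclude all of these candidates together.

Our first contribution is such a counterexample. We construct a two-sender game that has no Bayes--Nash equilibrium under any public protocol. The conversation may have infinitely many rounds, the receiver may take part in it, and public lotteries may be held throughout. The result uses no restriction on behavior or beliefs off the equilibrium path. Since a consensus argument gives existence with three or more senders, two is the only number of senders for which public talk fails.

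Our second contribution is a remedy. In the example, a single fair coin seen by the senders and hidden from the receiver restores equilibrium. For general games, we give a finite protocol with private messages and no mediator under which a Bayes--Nash equilibrium always exists. As in Manelli's theorem, every limit of equilibrium outcomes of finite approximating games is attained.

In short, existence with two senders depends on who hears the messages. No amount of public conversation can replace a secret that the senders share.

\subsection{Related literature}

This paper belongs to the literature that restores existence in infinite games by adding payoff-irrelevant moves. The one-sender counterexample goes back to \citet{vanDamme1987}, and its repair is due to \citet{IorioManelli1990} and \citet{Manelli1996}. \citet{HarrisRenyRobson1995} show that public randomization restores subgame-perfect equilibrium in continuous games of almost perfect information. \citet{HeSun2020} and \citet{BarelliDuggan2021} dispense with that device when Nature's moves are atomless. \citet{JacksonEtAl2002} use cheap talk to extend the endogenous sharing rules of \citet{SimonZame1990} to incomplete information. Our example shows that public messages and public randomization, even combined, do not suffice for two-stage games with observed actions.

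Other work changes the solution concept or the class of games. \citet{MyersonReny2020} study approximate equilibria and their limits, and \citet{KhanEtAl2026} allow finitely additive randomization. \citet{GreineckerEtAl2026} obtain exact sequential equilibria under an informational continuity assumption, which excludes perfectly observed continuous actions. We keep observed actions, exact optimality, and countably additive strategies.

The closest negative results are those of \citet{Simon2003} and \citet{Hellman2014}, who use ergodic transformations to build Bayesian games without measurable equilibria. We borrow their idea of an ergodic obstruction. In their games it is carried by a given structure of overlapping private information, and players do not talk. Here each player initially knows everything or nothing, and the obstruction must survive whatever the players choose to disclose. Its dynamical ingredient is a version of the interval maps without random fixed points found by \citet{OchsOseledets1999}.

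We also use a familiar observation about two informed parties: a single response to a disagreement must deter both of the senders who might have caused it \citep{Renault2001,Battaglini2002,AmbrusTakahashi2008}. That literature uses the observation to determine when full revelation is possible. We use it to bound payoffs in every equilibrium of every public protocol.

Finally, our private protocol draws on the theory of unmediated communication \citep{Forges1990}. It combines jointly controlled lotteries \citep{AumannMaschler1995} with the information checking of \citet{RabinBenOr1989}. \citet{LaclauEtAl2024} and \citet{Kuwahara2026} use infinitely many random bits to make such checks exact. Kuwahara shows that three players can replace a mediator in finite Bayesian games, and we follow the same rule of relying on the third player after a dispute. Those results implement a given mediated equilibrium. We must also construct the equilibrium, in a game with a continuum of states and with observed actions between the rounds of talk.

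\section{Model}

We first describe the signaling game and its extensions by talk. We then recall what happens when the number of senders differs from two.

\subsection{Primitives}

There are senders $i=1,\dots,n$ and a receiver, player $0$. The state $\theta$ is drawn from a Borel probability measure $\pi$ on a compact metric space $\Theta$. Every sender observes $\theta$, and the receiver does not. The senders simultaneously choose signals $a_i\in A_i$. The profile $a=(a_1,\dots,a_n)$ is publicly observed, and the receiver chooses $y\in Y$. The sets $A_i$ and $Y$ are compact metric spaces, and every payoff $u_i(\theta,a,y)$ is continuous. We call this a \emph{continuous signaling game}. For a compact metric space $X$, the set $\Delta(X)$ of Borel probability measures carries the weak topology.

\subsection{Communication protocols}

A \emph{protocol} adds payoff-irrelevant messages. It has finitely or countably many rounds between the draw of the state and the signals, one message accompanying each signal, and finitely or countably many rounds between the signals and the receiver's action. In each round, any of the players may send messages simultaneously. A public lottery, whose law depends measurably on the public history, may also be held. Messages and lottery outcomes lie in standard Borel spaces. The protocol is \emph{public} if every player observes every message.

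Strategies are Borel behavior strategies.\footnote{Players have perfect recall, so mixed strategies add nothing \citep{Aumann1964}. The Ionescu-Tulcea theorem defines the distribution of play when there are infinitely many rounds.} An \emph{equilibrium} is a Bayes--Nash equilibrium: no player can raise his or her ex ante expected payoff by deviating. Its \emph{outcome} is the law of $(\theta,a,y)$.

A protocol is \emph{simple} if its only messages are those accompanying the signals. Under a simple protocol, an equilibrium is \emph{perfect Bayesian} if two further conditions hold. Each sender optimizes in every state, and after every observation the receiver optimizes against a belief, where the beliefs form a regular conditional distribution of the state.

\subsection{Two benchmarks}

With one sender, every continuous signaling game has a perfect Bayesian equilibrium under a simple protocol. This is the existence theorem of \citet{Manelli1996}, who uses the term sequential equilibrium.

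The same is true with three or more senders. If all senders announce the state, one of them cannot change what the receiver believes, and the problem reduces to one of complete information. Proposition~\ref{prop:many} in Appendix~\ref{app:many} gives the argument. From now on, $n=2$.

\section{Two senders and the limits of public talk}

This section constructs the counterexample in three steps. We start from a functional equation that has no measurable solution. We then build a game around the equation. Finally, we show that any equilibrium, under any public protocol, would solve it.

\subsection{An equation without measurable solutions}

Let $\T=\mathbb R/\mathbb Z$, let $\|t\|$ be the distance from $t$ to the nearest integer, and set $\alpha=\sqrt2-1$. Thus $\alpha$ is irrational and $\|\alpha\|>2/5$. Choose positive integers $n_k$ with $n_{k+1}\geq4n_k$ and $\|n_k\alpha-1/2\|\leq2^{-k}$, and define
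\[
g(\theta)=\sum_{k\geq1}\bigl[\cos2\pi n_k\theta+\cos2\pi n_k(\theta+\alpha)\bigr].
\]
The $k$th term is at most $2\pi\,2^{-k}$ in absolute value, so $g$ is continuous. Writing $[x]$ for the point of $[-1,1]$ nearest to $x$, define the continuous function $G:\T\times[-2,2]\to[-1,1]$ by
\[
G(\theta,x)=\frac{\tanh g(\theta)-[x]}{1-[x]\tanh g(\theta)}.
\]
It satisfies $G(\theta,\pm1)=\mp1$ and $G(\theta,\tanh t)=\tanh(g(\theta)-t)$.

\begin{lemma}\label{lem:equation}
No measurable function $s:\T\to[-2,2]$ satisfies
\begin{equation}\label{eq:fixed}
s(\theta)=G\bigl(\theta,s(\theta+\alpha)\bigr)\quad\text{for almost every }\theta.
\end{equation}
\end{lemma}

The lemma is an instance of the phenomenon identified by \citet{OchsOseledets1999}, and the use of lacunary series for such equations is classical \citep{Herman2004}. We give a direct proof. If $\alpha$ were rational, Brouwer's theorem would solve \eqref{eq:fixed} on each finite orbit. On infinite orbits, the solutions cannot be chosen measurably.

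\subsection{The game}

The game $\Gamma^*$ has a state that is uniform on $\T$, and the receiver chooses $y\in\{-1,1\}$. Sender $i$'s signal is
\[
a_i=(r_i,b_i,w_i,x_i)\in\T\times[-1,1]\times[0,1]\times[-2,2].
\]
We call $r_i$ his \emph{report}. The two reports $\theta$ and $\theta+\alpha$ are \emph{exact}, and the inaccuracy of a report is
\[
c_i=\min\{\|r_i-\theta\|,\|r_i-\theta-\alpha\|\}.
\]
Let $\chi:\T\to[0,1]$ be continuous, with $\chi(t)=1$ when $\|t\|\leq1/10$ and $\chi(t)=0$ when $\|t\|\geq1/5$. Put
\[
f_1=\chi(r_1-\theta-\alpha),\qquad f_2=\chi(r_2-\theta).
\]
Payoffs are
\begin{align*}
u_0&=y(f_1-f_2),\\
u_1&=\phantom{-}y(1-f_1)f_2+g_1+40B+2000(f_2c_2-c_1),\\
u_2&=-yf_1(1-f_2)+g_2-40B+2000(f_1c_1-c_2),
\end{align*}
where
\begin{align*}
B&=b_1f_1(2f_2-1)-b_2f_2(2f_1-1),\\
g_1&=f_1\Bigl[f_2w_1(2w_2-1)+x_1w_2\bigl((1-f_2)G(\theta,x_2)-f_2x_2\bigr)\Bigr],\\
g_2&=f_1f_2w_2\bigl(1+2x_1x_2-x_2^2-6w_1\bigr).
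\end{align*}
All three payoffs are continuous.

Sender $i$ is \emph{hedged} if $f_i=1$ and \emph{exposed} if $f_i=0$. A hedged sender does not care about the receiver's action. When both senders make the same exact report $r$, there are two explanations. Either the state is $r$ and sender~1 is exposed, or the state is $r-\alpha$ and sender~2 is exposed. In both cases the receiver wants the action that the exposed sender dislikes.

The remaining terms govern the senders' dealings with each other. Through $B$, a hedged sender bets on whether his opponent is hedged. The terms $g_1$ and $g_2$ describe a forecasting contest. Sender~2 enters with intensity $w_2$, pays an entry fee $6w_1$ set by sender~1, and is rewarded for forecasting $x_1$. Sender~1 uses $x_1$ to bet on a discrepancy between sender~2's hedged and exposed behavior. Either sender can stay out of the contest by choosing $w_i=x_i=0$.

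\begin{proposition}\label{prop:none}
The game $\Gamma^*$ has no equilibrium under any public protocol.
\end{proposition}

Together with the two benchmarks, the proposition determines exactly when public talk guarantees existence.

\begin{corollary}\label{cor:dichotomy}
For $n\geq1$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $n\neq2$.
\item Every continuous signaling game with $n$ senders has a perfect Bayesian equilibrium under a simple protocol.
\item Every continuous signaling game with $n$ senders has an equilibrium under some public protocol.
\end{enumerate}
\end{corollary}

\subsection{Why no equilibrium exists}

Fix a public protocol, and let $h$ denote the public history just before the signals are chosen. Conditional on $(\theta,h)$, the senders randomize independently. Write $\E^+$ and $\E^-$ for expectations of a function of one sender's signal, conditional on $(\theta,h)$ and on that sender being hedged or exposed, respectively. The first lemma describes behavior on the equilibrium path.

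\begin{lemma}\label{lem:path}
In any equilibrium, the following hold for almost every $(\theta,h)$.
\begin{enumerate}[label=(\roman*)]
\item Each sender is hedged with probability $1/2$ and exposed with probability $1/2$. A hedged sender's report is almost surely exact.
\item The conditional expectations of $B$, $g_1$, and $g_2$ are zero.
\item Let $s(\theta,h)=\E^+x_1$. Then $\E^+w_2=1/2$, and a hedged sender~2 with $w_2>0$ almost surely chooses $x_2=s(\theta,h)$. Moreover,
\[
\E^-\bigl[w_2G(\theta,x_2)\bigr]=\tfrac12\,s(\theta,h).
\]
\end{enumerate}
\end{lemma}

The bets make each sender unpredictable, whatever has been said before. The entry fee removes all rents from the contest. If $U_i$ denotes player $i$'s equilibrium payoff, parts (i) and (ii) give
\begin{equation}\label{eq:account}
U_0+U_1+U_2=-2000\,\E[c_1+c_2].
\end{equation}

The receiver can secure zero by tossing a coin. The next lemma gives a matching bound for the senders. Sender~1 can talk in state $\theta+\alpha$ as if the state were $\theta$, and sender~2 can talk in state $\theta$ as if it were $\theta+\alpha$. These two deviations produce the same conversation, and the receiver cannot punish one without rewarding the other.

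\begin{lemma}\label{lem:imitation}
For every strategy profile, each sender has a unilateral deviation such that the two deviation payoffs have a nonnegative sum. In particular, $U_1+U_2\geq0$ in any equilibrium.
\end{lemma}

By \eqref{eq:account}, both bounds must be tight. Every report is therefore exact, and after identical reports the receiver must find the two explanations equally likely. This links each state to its neighbors under the rotation.

\begin{lemma}\label{lem:link}
In any equilibrium, $\theta$ and $h$ are independent, and
\[
s(\theta,h)=G\bigl(\theta,s(\theta+\alpha,h)\bigr)\quad\text{for almost every }(\theta,h).
\]
\end{lemma}

Thus the conversation reveals nothing about the state before the signals are chosen. Almost every history then supplies a measurable solution of \eqref{eq:fixed}, which Lemma~\ref{lem:equation} rules out.

\subsection{Interpretation and scope}

Along each orbit of the rotation, equation \eqref{eq:fixed} is solved by alternating between $1$ and $-1$. The senders need to agree on which sign applies in the current state. The state cannot determine the sign measurably, and by Lemma~\ref{lem:link} a public conversation cannot help. A hidden coin can.

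\begin{proposition}\label{prop:coin}
Suppose that, in $\Gamma^*$, both senders also observe a fair coin that is independent of the state and hidden from the receiver. Then there is a perfect Bayesian equilibrium without any talk.
\end{proposition}

The payoffs of $\Gamma^*$ are chosen so that the bounds above hold with equality. We do not claim that nonexistence is generic. The example shows that compactness and continuity alone cannot support an existence theorem based on public communication.

\section{Existence under private talk}

We now return to an arbitrary continuous signaling game with two senders. A \emph{finite approximation} is a sequence of games with the same payoff functions, finitely supported priors $\pi^k\to\pi$, and finite sets $A_i^k\subseteq A_i$ and $Y^k\subseteq Y$ converging to $A_i$ and $Y$ in the Hausdorff metric. A \emph{limit outcome} is a weak limit of equilibrium outcomes along a finite approximation. Limit outcomes exist by Nash's theorem and compactness.

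\begin{proposition}\label{prop:private}
There is a protocol with finitely many rounds of private and public messages under which every limit outcome of every continuous two-sender signaling game is an equilibrium outcome. In particular, every such game has an equilibrium under this protocol.
\end{proposition}

We first describe what remains of the finite equilibria in the limit, and then show how the players can reproduce it.

\subsection{Limits of finite games}

A \emph{plan} is a measure $\nu\in\Delta(A_1\times A_2\times Y)$ whose marginal on $A_1\times A_2$ is a product $\nu_1\otimes\nu_2$. The set $\mathcal N$ of plans is compact.

\begin{definition}\label{def:hold}
A plan $\nu$ \emph{holds sender $i$ to $v$ in state $\vartheta$} if
\begin{align}
\int\varphi(a_i)\bigl[u_i(\vartheta,a,y)-v\bigr]\,d\nu&\leq0&&\text{for every continuous }\varphi\geq0,\label{eq:hold1}\\
\int\min_{y\in Y}u_i(\vartheta,a_i,a_j,y)\,\nu_j(da_j)&\leq v&&\text{for every }a_i\in A_i,\label{eq:hold2}
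\end{align}
where $j$ is the other sender.
\end{definition}

These conditions are closed in $(\nu,v,\vartheta)$. The next lemma, in the manner of \citet{SimonZame1990}, turns them into a decision rule.

\begin{lemma}\label{lem:rule}
Suppose that $\nu$ holds sender $i$ to $v_i$ in state $\vartheta_i$ for $i=1,2$. There is a rule $\rho(dy\mid a)$, jointly Borel in $(\nu,v_1,v_2,\vartheta_1,\vartheta_2,a)$, such that $\nu=\nu_1\otimes\nu_2\otimes\rho$ and every signal of sender $i$ earns at most $v_i$ in state $\vartheta_i$ against $\nu_j$ and $\rho$.
\end{lemma}

For $e=(\theta,\nu)\in\Theta\times\mathcal N$, write $V_i(e)=\int u_i(\theta,a,y)\,d\nu$.

\begin{lemma}\label{lem:limit}
Let $P$ be a limit outcome. There is $\lambda\in\Delta(\Theta\times\mathcal N)$, with support $S$, such that $P=\int\delta_\theta\otimes\nu\,d\lambda$ and the following hold.
\begin{enumerate}[label=(\roman*)]
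\item For every $e=(\theta,\nu)\in S$, the plan $\nu$ holds each sender $i$ to $V_i(e)$ in state $\theta$.
\item For all $e^1=(\theta^1,\nu^1)$ and $e^2=(\theta^2,\nu^2)$ in $S$, some plan holds sender~1 to $V_1(e^2)$ in state $\theta^2$ and sender~2 to $V_2(e^1)$ in state $\theta^1$. It can be chosen as a Borel function of $(e^1,e^2)$.
\item Under $P$, the action $y$ is almost surely optimal for the receiver conditional on $(a,y)$.
\end{enumerate}
\end{lemma}

In each finite game the plan is a function of the state. In the limit it is random given the state, and this randomness is the senders' secret. Part (ii) settles any disagreement that occurs before the signals are sent. The remaining problem arises afterwards. The receiver must learn $y$ without learning $e$, at a time when either sender may wish to misreport $y$.

\subsection{The protocol}\label{sec:protocol}

Let $\Bits=\{0,1\}^{\mathbb N}$, with coordinatewise addition modulo $2$. A \emph{uniform} element of $\Bits$ is a sequence of independent fair bits. Fix a Borel map $(\theta,\omega)\mapsto e(\theta,\omega)\in S$ which, for $\omega$ uniform and independent of $\theta$, has law $\lambda$ and almost surely has first coordinate $\theta$. Let $\rho_e$ be the rule that Lemmas~\ref{lem:rule} and~\ref{lem:limit}(i) attach to $e$. Fix a Borel map $\hat y$ such that $\hat y(e,a,\eta)$ has law $\rho_e(\cdot\mid a)$ for uniform $\eta$. Finally, fix a Borel injection that codes $S\times\Bits$ into $\Bits$.

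The protocol and the prescribed strategies are as follows. All prescribed draws are independent, and announcements are public.
\begin{enumerate}[label=\arabic*.]
\item \textbf{Secret.} The senders simultaneously and privately send each other uniform elements of $\Bits^2$. Call the sum $(\omega,\zeta)$. Let $e=e(\theta,\omega)$, let $\nu$ be its plan, and let $\xi$ be the code of $(e,\zeta)$.

\item \textbf{Keys.} For each $k\in\mathbb N$, sender~1 draws uniform $p_k,q_k\in\Bits$ and a fair bit $\beta_k$. He privately sends the pairs $(p_k,q_k)$ to sender~2 and the keys $(\beta_k,t_k)$ to the receiver, where $t_k=p_k+\beta_kq_k$.

\item \textbf{Audit.} Sender~2 announces one element of each pair $\{2m-1,2m\}$, choosing by fair coins. Let $I$ be the set of chosen elements. The receiver then announces her keys for $k\in I$, and sender~1 announces $d_k=\xi+q_k$ for $k\notin I$.

\item \textbf{Objections.} Sender~1 objects if an announced key differs from the one he sent. If he does not object, sender~2 may do so. Sender~2 objects if an announced key violates $t_k=p_k+\beta_kq_k$ or if some $d_k$ differs from $\xi+q_k$. His objection replaces steps 5 and 6 by a fallback. Each sender announces $e$, and after announcements $(e^1,e^2)$ the players use the plan of Lemma~\ref{lem:limit}(ii) with its rule from Lemma~\ref{lem:rule}.

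\item \textbf{Signals.} Sender $i$ draws $a_i$ from $\nu_i$. Once the signals are observed, the senders simultaneously announce uniform $\eta_1,\eta_2\in\Bits$. The \emph{correct action} is $\hat y(e,a,\zeta+\eta_1+\eta_2)$.

\item \textbf{Recommendation.} If sender~1 objected, sender~2 recommends the correct action and the receiver follows him. Otherwise sender~1 recommends it, and sender~2 may appeal. He appeals if the recommendation is incorrect, by announcing $\xi$ and $(p_k)_{k\notin I}$. The receiver upholds an appeal $(\xi',(p_k'))$ if $\xi'$ is a valid code and
\begin{equation}\label{eq:test}
t_k=p_k'+\beta_k(\xi'+d_k)\quad\text{for all but finitely many }k\notin I.
\end{equation}
In that case she computes her action from $\xi'$. Otherwise she follows sender~1.
\end{enumerate}

All messages can be coded in $[0,1]$, with invalid messages read as fixed defaults and unused rounds ignored. The protocol is then the same for every game, and only the strategies vary.

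\section{Conclusion}

This paper determines when cheap talk guarantees existence in continuous signaling games with commonly informed senders. Public talk suffices with one sender and with at least three. With two, every public protocol can fail, even for Bayes--Nash equilibrium. Private talk always restores Bayes--Nash equilibrium, because it lets the senders share a secret that can be verified in a dispute.

Two questions remain. The strategies behind Proposition~\ref{prop:private} need not be sequentially rational after a deviation, and we have not shown that private talk always yields a perfect Bayesian equilibrium. Nor do we know whether a secret shared by the senders suffices in every game, as it does in our example, without a private message to the receiver.

\newpage
\appendix

\section{Proofs}

We use three standard measurability results: jointly Borel disintegration, Borel selection of minimizers over closed sets with compact sections, and the Jankov--von Neumann selection theorem \citep[Propositions 7.27, 7.33, and 7.49]{BertsekasShreve1978}.

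\begin{proof}[Proof of Lemma~\ref{lem:equation}]
Suppose that $s$ is a solution. Then $|s|\leq1$ almost everywhere. The map $G(\theta,\cdot)$ preserves $(-1,1)$ and exchanges its endpoints. Hence $\ell=s\mathbf 1_{\{|s|=1\}}$ satisfies $\ell(\theta)=-\ell(\theta+\alpha)$ almost everywhere. Its Fourier coefficients obey $(1+e^{2\pi im\alpha})\hat\ell(m)=0$, so $\ell=0$ by irrationality of $\alpha$. Therefore $t=\operatorname{artanh}s$ is finite almost everywhere, and $t(\theta)+t(\theta+\alpha)=g(\theta)$.

Taking the alternating sum of $2N$ translates of this identity gives
\[
t(\theta)-t(\theta+2N\alpha)=S_N(\theta):=\sum_{k\geq1}\bigl[\cos2\pi n_k\theta-\cos2\pi n_k(\theta+2N\alpha)\bigr].
\]
The series converges absolutely and uniformly. Choose $R$ with $\Pr(|t|>R)<1/24$, where $\Pr$ is Lebesgue measure. Then
\begin{equation}\label{eq:tight}
\Pr(|S_N|>2R)<1/12\quad\text{for every }N.
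\end{equation}

By Parseval's identity, $\E S_N^2=\sum_k(1-\cos4\pi n_kN\alpha)$. Each summand is nonnegative, and its Ces\`aro mean over $N$ tends to $1$. Thus $\sup_N\E S_N^2=\infty$.

Suppose that four frequencies from $\{\pm n_k\}$ sum to zero, and let $n_k$ be the largest absolute value among them. Those of absolute value $n_k$ sum to a multiple of $n_k$, while the others sum to at most $3n_k/4$ in absolute value. Both sums must vanish, so the four frequencies form two opposite pairs. Expanding the fourth power now gives $\E S_N^4\leq3(\E S_N^2)^2$. By the Paley--Zygmund inequality,
\[
\Pr\bigl(S_N^2\geq\tfrac12\E S_N^2\bigr)\geq1/12.
\]
This contradicts \eqref{eq:tight} once $\E S_N^2>8R^2$.
\end{proof}

The next three proofs share some notation. Fix a strategy profile under a public protocol. Let $z_i$ consist of sender $i$'s signal and its accompanying message, and let $\sigma_i(dz_i\mid\theta,h)$ be his strategy at the signaling stage. Let $Q(dh\mid\theta_1,\theta_2)$ be the law of $h$ when the receiver follows her strategy and each sender $i$ talks as he would in state $\theta_i$. Let $\bar y(\theta_1,\theta_2,h,z_1,z_2)\in[-1,1]$ be the expected final action when the players continue in this way after $(h,z_1,z_2)$. These objects are Borel. Since the receiver does not observe the state, $Q$ and $\bar y$ do not otherwise depend on it.

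\begin{proof}[Proof of Lemma~\ref{lem:path}]
For almost every $(\theta,h)$, the pair $(\sigma_1,\sigma_2)$ is a Nash equilibrium of the game between the senders in which $y$ is replaced by $\bar y(\theta,\theta,h,z_1,z_2)$. Indeed, the set of $(\theta,h,z_i)$ at which $z_i$ does strictly better than $\sigma_i$ is Borel. If its projection had positive probability, a measurable selection, made Borel by a change on a null set, would give a profitable deviation. Fix such a pair $(\theta,h)$. Almost every move of each sender is then a best reply.

\medskip\noindent\textbf{Reports.} We have $|g_1|\leq5$, $|g_2|\leq17$, and $|B|\leq2$. The term $f_jc_j$ does not depend on sender $i$'s move. Apart from $-2000c_i$, that move can therefore change his payoff by at most $2(1+17+80)=196$. A report with $c_i>1/10$ is strictly worse than an exact report. Hence $c_i\leq1/10$ and $f_i\in\{0,1\}$ almost surely. A hedged sender's payoff is independent of $y$ and, among hedged reports, depends on $r_i$ only through $c_i$. His report is thus exact.

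\medskip\noindent\textbf{Hedging probabilities.} Let $m_i=\E f_i$ and $\delta_i=|m_i-1/2|$. Consider the following deviation by sender $i$. He removes mass $\delta_i$ proportionally from the more frequent kind of move, hedged or exposed, and places it on an exact report of the other kind. He then resets $b_i$ to $\operatorname{sgn}(2m_j-1)$ on all hedged moves.

His expected inaccuracy does not rise. The reset affects neither his $y$-term nor $g_i$, so the expected sum of those two terms falls by at most $36\delta_i$. He is now hedged with probability $1/2$. His opponent's bet therefore has mean zero, and his own earns $40\delta_j$. Since neither sender gains,
\[
40\delta_2-40\,\E B-36\delta_1\leq0,\qquad 40\delta_1+40\,\E B-36\delta_2\leq0.
\]
Adding gives $\delta_1=\delta_2=0$. This proves (i), and $\E B=0$ follows by independence.

\medskip\noindent\textbf{The contest.} Put $s=\E^+x_1$ and
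\[
D=\E^-[w_2G(\theta,x_2)]-\E^+[w_2x_2],\qquad L=1+s^2-6\,\E^+w_1.
\]
For a hedged sender, $(w_i,x_i)$ affects his payoff only through $g_i$. The expected values of $g_1$ and $g_2$ for a hedged sender~1 and a hedged sender~2 are, respectively,
\begin{equation}\label{eq:contest}
\tfrac12\bigl[w_1(2\,\E^+w_2-1)+x_1D\bigr]\qquad\text{and}\qquad\tfrac12w_2\bigl[L-(x_2-s)^2\bigr].
\end{equation}
Each hedged sender almost surely maximizes his expression.

If $\E^+w_2>1/2$, then $\E^+w_1=1$, so $L\leq-1$ and $\E^+w_2=0$. If $\E^+w_2<1/2$, then $\E^+w_1=0$, so $L\geq1$ and $\E^+w_2=1$. Both cases are contradictory, so $\E^+w_2=1/2$. This requires $L=0$, and then $w_2>0$ implies $x_2=s$ for a hedged sender~2. Consequently,
\[
D=\E^-[w_2G(\theta,x_2)]-s/2,
\]
where the first term lies in $[-1,1]$. If $D>0$, then $s=2$ and $D\leq0$. If $D<0$, then $s=-2$ and $D\geq0$. Thus $D=0$, which proves (iii). Both expressions in \eqref{eq:contest} vanish at the moves actually used, and $g_i=0$ for an exposed sender $i$. This completes (ii).
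\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:imitation}]
Fix $\theta$ and write $\theta'=\theta+\alpha$. In state $\theta'$, the deviating sender~1 talks in every round as he would in state $\theta$. In state $\theta$, the deviating sender~2 talks in every round as he would in state $\theta'$. Under either deviation, $h$ has law $Q(\cdot\mid\theta,\theta')$ and the expected final action is $\bar y=\bar y(\theta,\theta',h,z_1,z_2)$.

It remains to specify the signals. Fix $h$, and let $\sigma=\sigma_1(\cdot\mid\theta,h)$ and $\tau=\sigma_2(\cdot\mid\theta',h)$. These distributions are arbitrary, since $h$ may be off the path. Put $\phi_i=\chi(r_i-\theta')$. Thus $\phi_1$ is the value of $f_1$ in state $\theta$, and $\phi_2$ is the value of $f_2$ in state $\theta'$. Define
\begin{gather*}
p=\int\phi_1\,d\sigma,\qquad q=\int\phi_2\,d\tau,\qquad J=\iint\phi_1\phi_2\,\bar y\,d\sigma\,d\tau,\\
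C_1=\int\phi_1\|r_1-\theta'\|\,d\sigma,\qquad C_2=\int\phi_2\|r_2-\theta'\|\,d\tau.
\end{gather*}
Note that $|J|\leq\min\{p,q\}$. If $\phi_i>0$, then $r_i$ is within $1/5$ of $\theta'$, and hence farther than $1/5$ from both $\theta$ and $\theta'+\alpha$. Such a report has $c_i=\|r_i-\theta'\|$ in both states $\theta$ and $\theta'$. It makes sender~1 exposed in state $\theta'$, and it makes sender~2 exposed in state $\theta$.

\medskip\noindent\textbf{Sender 1 in state $\theta'$.} He faces $\tau$. Let $\kappa=1/\max\{1,2p\}$. He plays
\[
\kappa\,\phi_1\,d\sigma+(\tfrac12-p)^+\delta_{z^-}+\tfrac12\delta_{z^+},
\]
where $z^-$ has signal $(\theta',0,0,0)$, $z^+$ has signal $(\theta'+\alpha,\operatorname{sgn}(2q-1),0,0)$, and both carry a fixed message. The first two components are exposed and have total mass $1/2$. The third is hedged.

On all three components $g_1=0$. The expectation of $B$ is $|q-1/2|$, and that of $f_2c_2-c_1$ is $C_2-\kappa C_1\geq C_2-C_1$. Since $(1-\kappa)p=(p-1/2)^+$, the expected $y$-term is at least
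\[
\kappa J-(\tfrac12-p)^+\geq J-(1-\kappa)p-(\tfrac12-p)^+=J-|p-\tfrac12|.
\]
His payoff is therefore at least
\begin{equation}\label{eq:dev1}
J-|p-\tfrac12|+40|q-\tfrac12|+2000(C_2-C_1).
\end{equation}

\medskip\noindent\textbf{Sender 2 in state $\theta$.} He faces $\sigma$. He uses the measure $\phi_2\,d\tau/\max\{1,2q\}$, adds mass $(1/2-q)^+$ on the exposed signal $(\theta',0,0,0)$, and puts mass $1/2$ on the hedged signal $(\theta,\operatorname{sgn}(2p-1),0,0)$. Then $g_2=0$, the expectation of $-B$ is $|p-1/2|$, and that of $f_1c_1-c_2$ is at least $C_1-C_2$. The expected $y$-term is at least $-J-|q-1/2|$. His payoff is at least
\begin{equation}\label{eq:dev2}
-J-|q-\tfrac12|+40|p-\tfrac12|+2000(C_1-C_2).
\end{equation}

The sum of \eqref{eq:dev1} and \eqref{eq:dev2} is nonnegative. Both deviations are Borel in the state and the history. Integrate first with respect to $Q(dh\mid\theta,\theta')$ and then over $\theta$. Because $\theta$ and $\theta'$ are both uniform, the two ex ante deviation payoffs have a nonnegative sum.
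\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:link}]
The $y$-terms of the three payoffs sum to zero, so Lemma~\ref{lem:path} gives \eqref{eq:account}. We have $U_0\geq0$, and Lemma~\ref{lem:imitation} gives $U_1+U_2\geq0$. Hence $U_0=0$ and $c_1=c_2=0$ almost surely. In particular, $r_2=\theta$ when sender~2 is hedged and $r_2=\theta+\alpha$ when he is exposed.

Let $\psi(h,a_2)$ be Borel with values in $[-1,1]$. The receiver can keep her strategy in the conversation and choose a final action with mean $\psi$ or $-\psi$. Since $U_0=0$, we must have $\E[\psi(f_1-f_2)]=0$. Conditional independence and Lemma~\ref{lem:path}(i) give $\E[f_1\mid\theta,h,a_2]=1/2$. Thus $\E[\psi f_2]=\E[\psi(1-f_2)]$, that is,
\begin{equation}\label{eq:balance}
\E\bigl[\E^+\psi(h,a_2)\bigr]=\E\bigl[\E^-\psi(h,a_2)\bigr].
\end{equation}

First take $\psi=\varphi(h,r_2)$, with $\varphi$ Borel and $|\varphi|\leq1$. Then $\E\varphi(h,\theta)=\E\varphi(h,\theta+\alpha)$. For every Borel set $H$ of histories, the measure $\Pr(\theta\in\cdot\,,h\in H)$ is therefore invariant under an irrational rotation. It equals $\Pr(h\in H)$ times Lebesgue measure, so $\theta$ and $h$ are independent.

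Next take $\psi=\varphi(h,r_2)\,w_2\,G(r_2-\alpha,x_2)$. By Lemma~\ref{lem:path}(iii), equation \eqref{eq:balance} becomes
\[
\E\bigl[\varphi(h,\theta)\,G(\theta-\alpha,s(\theta,h))\bigr]=\E\bigl[\varphi(h,\theta+\alpha)\,s(\theta,h)\bigr].
\]
By invariance, the left side equals $\E[\varphi(h,\theta+\alpha)\,G(\theta,s(\theta+\alpha,h))]$. Since $\varphi$ is arbitrary, the stated equation follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:none}]
Suppose that an equilibrium exists. The function $s(\theta,h)$ agrees almost everywhere with $2\int f_1x_1\,d\sigma_1$, so it has a jointly Borel version with values in $[-2,2]$. By Lemma~\ref{lem:link} and Fubini's theorem, $s(\cdot,h)$ satisfies \eqref{eq:fixed} for some $h$. This contradicts Lemma~\ref{lem:equation}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
Statement (i) implies (ii) by \citet{Manelli1996} when $n=1$ and by Proposition~\ref{prop:many} when $n\geq3$. Statement (ii) implies (iii), since the messages of a simple protocol can be made public. Statement (iii) implies (i) by Proposition~\ref{prop:none}.
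\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coin}]
Let the coin be $\omega\in\{-1,1\}$. The receiver mixes equally after every pair of signals. Each sender mixes equally between the two signals in his row:
\[
\begin{array}{lcc}
&\text{hedged}&\text{exposed}\\[2pt]
\text{sender 1}&(\theta+\alpha,\,0,\,\tfrac13,\,\omega)&(\theta,\,0,\,\tfrac13,\,-\omega)\\[2pt]
\text{sender 2}&(\theta,\,0,\,\tfrac12,\,\omega)&(\theta+\alpha,\,0,\,\tfrac12,\,-\omega).
\end{array}
\]
Since $G(\theta,-\omega)=\omega$, an arbitrary signal earns sender~1 the payoff $-2000c_1$. An arbitrary signal earns sender~2 the payoff $-\tfrac12f_2w_2(x_2-\omega)^2-2000c_2$. The prescribed signals earn zero and are optimal.

On the path, $r_1\neq r_2$ implies $f_1=f_2$, so the receiver is indifferent. A profile with $r_1=r_2=r$ and $(x_1,x_2)=(-x,x)$ arises from $(\theta,\omega)=(r,x)$ and from $(\theta,\omega)=(r-\alpha,-x)$, with equal conditional probabilities. The corresponding values of $f_1-f_2$ are $-1$ and $1$, so she is again indifferent. At all other profiles assign her the prior belief, under which $\E[f_1-f_2]=0$.
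\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rule}]
Let $\rho^0(dy\mid a)$ be a disintegration of $\nu$ that is jointly Borel in $(\nu,a)$. Let $N_i$ be the set of signals that earn sender $i$ more than $v_i$ in state $\vartheta_i$ against $\nu_j$ and $\rho^0$. By \eqref{eq:hold1} and the product form of the marginal, $\nu_i(N_i)=0$.

When $a_i\in N_i$ and $a_j\notin N_j$, let $\rho$ choose a Borel minimizer of $u_i(\vartheta_i,a,\cdot)$. Elsewhere let $\rho=\rho^0$. This changes the rule only on a $\nu_1\otimes\nu_2$-null set, and the construction is jointly Borel. Because $\nu_j(N_j)=0$, a signal outside $N_i$ earns what it did before. A signal in $N_i$ earns at most $v_i$ by \eqref{eq:hold2}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Let $(\sigma_1^k,\sigma_2^k,\rho^k)$ be equilibria of finite approximating games whose outcomes converge to $P$. For $\theta^1,\theta^2$ in the support of $\pi^k$, define
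\[
\nu^k(\theta^1,\theta^2)=\sigma_1^k(\theta^1)\otimes\sigma_2^k(\theta^2)\otimes\rho^k,\qquad e^k(\theta)=\bigl(\theta,\nu^k(\theta,\theta)\bigr).
\]
In state $\theta^2$, every signal in $A_1^k$ earns sender~1 at most $V_1(e^k(\theta^2))$ against $\sigma_2^k(\theta^2)$ and $\rho^k$. Hence $\nu^k(\theta^1,\theta^2)$ satisfies \eqref{eq:hold1} for sender~1 with this state and this bound, and it satisfies \eqref{eq:hold2} for all $a_1\in A_1^k$. The same holds for sender~2 with state $\theta^1$ and bound $V_2(e^k(\theta^1))$.

Let $\lambda^k$ be the law of $e^k(\theta)$ under $\pi^k$, and pass to a subsequence with $\lambda^k\to\lambda$. Taking limits of the outcomes gives $P=\int\delta_\theta\otimes\nu\,d\lambda$. Every point of $S$ is a limit of points in the supports of $\lambda^k$. Given $e^1,e^2\in S$, choose states $\theta^{1,k},\theta^{2,k}$ with $e^k(\theta^{i,k})\to e^i$. Let $\nu^*$ be an accumulation point of $\nu^k(\theta^{1,k},\theta^{2,k})$.

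The inequalities above pass to the limit, because payoffs are uniformly continuous and every $a_i\in A_i$ is a limit of points of $A_i^k$. Thus $\nu^*$ has the property in (ii). The set of triples $(e^1,e^2,\nu^*)$ with this property is compact, so it admits a Borel selection. When $e^1=e^2=(\theta,\nu)$, we may take $\theta^{1,k}=\theta^{2,k}$. Then $\nu^*=\nu$, which proves (i).

For every continuous $\varphi\geq0$ and every $y'\in Y^k$, the receiver's optimality in the $k$th game gives
\[
\E\bigl[\varphi(a,y)\bigl(u_0(\theta,a,y)-u_0(\theta,a,y')\bigr)\bigr]\geq0.
\]
In the limit, this holds under $P$ for every $y'\in Y$. So, almost surely, $y$ is conditionally at least as good as each element of a countable dense subset of $Y$. Continuity gives (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:private}]
Fix a limit outcome $P$ and use the strategies of Section~\ref{sec:protocol}. If all players comply, there is no objection or appeal. The outcome is $P$, and sender $i$ earns $\int V_i\,d\lambda$.

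Suppose first that sender $i$ alone deviates. The other sender's message in step~1 is uniform, so $e$ still has law $\lambda$ and its first coordinate is the true state. It suffices to bound the deviator's conditional payoff by $V_i(e)$.

If the fallback is used, the other sender announces the true $e$. Whatever the deviator announces, Lemmas~\ref{lem:limit}(ii) and~\ref{lem:rule} give the bound. If the fallback is not used, we show below that the receiver almost surely takes the correct action. The other sender draws his signal from $\nu_j$, and his $\eta_j$ is uniform and independent of everything chosen before or simultaneously with it. The correct action therefore has conditional law $\rho_e(\cdot\mid a)$, and Lemmas~\ref{lem:limit}(i) and~\ref{lem:rule} give the bound.

\medskip\noindent\textbf{Sender 1 deviates.} If he objects, sender~2 recommends the correct action. Suppose that nobody objects. Call $k$ \emph{faulty} if the key and the pair that he sent violate $t_k=p_k+\beta_kq_k$. The faulty indices are fixed before $I$ is drawn. If there are infinitely many, $I$ almost surely contains one, which causes an objection. Thus, almost surely on the event of no objection, only finitely many indices are faulty. On that event we also have $d_k=\xi+q_k$ for all $k\notin I$. A truthful appeal then satisfies \eqref{eq:test}, and any incorrect recommendation is overturned.

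\medskip\noindent\textbf{Sender 2 deviates.} Sender~1 does not object and, outside the fallback, recommends the correct action. Only an upheld appeal with $\xi'\neq\xi$ can change it. The $k$th equality in \eqref{eq:test} reads
\[
p_k+p_k'=\beta_k(\xi+\xi'),
\]
which then holds for at most one value of $\beta_k$. The complement of $I$ is infinite. Conditional on everything sender~2 has seen and done, the bits $(\beta_k)_{k\notin I}$ are independent and fair. Such an appeal is therefore upheld with probability zero.

\medskip\noindent\textbf{The receiver deviates.} If she misreports a key, sender~1 objects. Otherwise nobody objects. In neither case is there a fallback or an appeal, and she is told the correct action $y^*$.

Let $W$ denote everything she has seen and done before the signals. Since the $p_k$ are uniform, her keys are independent of $(q_k)_k$. Since the $q_k$ are uniform, her keys, the set $I$, and the announcements $d_k$ are jointly independent of $(\theta,\omega,\zeta)$. Her own announcement depends only on this information and on her own randomization, and together with her keys it determines the objections. Hence $W$ is independent of $(\theta,\omega,\zeta)$.

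The law of the signals depends only on $e$. Because $\zeta$ is uniform, $\zeta+\eta_1+\eta_2$ is uniform and independent of $(\theta,\omega,a,W,\eta_1,\eta_2)$. It follows that $(\theta,a,y^*)$ has law $P$ and is independent of $(W,\eta_1,\eta_2)$. By Lemma~\ref{lem:limit}(iii), she can do no better than to take $y^*$, which yields her payoff under $P$.
\end{proof}

\section{Supplementary material: three or more senders}\label{app:many}

This appendix establishes the many-sender benchmark. The receiver believes any state announced by all but at most one of the senders. This is the usual consensus rule, which \citet{SanesiVaccari2026} call unilateral consistency and use to support truthful costly reporting. With general payoffs, it must be combined with an existence theorem for the complete-information game.

\begin{proposition}\label{prop:many}
Every continuous signaling game with $n\geq3$ senders has a perfect Bayesian equilibrium under the simple protocol with message set $\Theta$.
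\end{proposition}

\begin{proof}
We use the following theorem of \citet{HarrisRenyRobson1995}. Consider a multistage game with compact metric action sets and continuous payoffs, in which all past moves are observed and Nature's moves depend continuously on the history. If a public uniform draw is added after each stage, the game has a subgame-perfect equilibrium in Borel strategies.

Apply it to the game without messages in which the receiver also observes $\theta$. Fix any value of the draw that precedes the signals, and average the receiver's strategy over the draw that follows them. We obtain Borel kernels $\sigma_i(da_i\mid\theta)$ and $\rho(dy\mid\theta,a)$ with two properties. The measure $\rho(\cdot\mid\theta,a)$ is concentrated on maximizers of $u_0(\theta,a,\cdot)$. For every $\theta$, the profile $(\sigma_i(\cdot\mid\theta))_i$ is a Nash equilibrium among the senders given $\rho(\cdot\mid\theta,\cdot)$.

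Let sender $i$ announce $\theta$ and draw his signal from $\sigma_i(\cdot\mid\theta)$. Let $\hat\theta$ be the state announced by at least $n-1$ senders if there is one, and sender~1's announcement otherwise. This is well defined because $n\geq3$. The receiver holds belief $\delta_{\hat\theta}$ and plays $\rho(\cdot\mid\hat\theta,a)$. Her beliefs are correct on the path, and her actions are optimal given her beliefs. No single sender can change $\hat\theta$, so no sender gains by changing his message or his signal.
\end{proof}

\end{document}
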